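\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\im}{{\rm i}}
\newcommand{\ep}{\epsilon}
\newcommand{\Lie}{{\cal L}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cV}{{\cal V}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\curl}{{\rm curl}\,}

\begin{document}

\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}

\vspace{15pt}

\begin{center}
{\large\bf Uniqueness of the Type IIB Embedding of Five-dimensional\\[3pt]
$N=4$, $SU(2)\times U(1)$ Gauged Supergravity}

\vspace{30pt}

\underline{ABSTRACT}
\end{center}

We find the general local solution of the conditions, in exceptional generalised
geometry, for a consistent reduction of type IIB supergravity to $N=4$,
$SU(2)\times U(1)$ gauged supergravity in five dimensions. The $N=4^+$ theory has
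exactly one embedding, namely the $S^5$ reduction of L\"u, Pope and Tran, and the
$N=4^-$ theory has exactly three. It follows that every warped AdS$_5$ solution of type
IIB supergravity with at least sixteen supersymmetries is locally AdS$_5\times S^5$,
with no assumption about compactness or about the orbits of the R-symmetry. We also find
all half-maximal matter couplings that these reductions admit. Precisely six half-maximal
theories with a fully supersymmetric AdS$_5$ vacuum arise from type IIB in this way.

\newpage

\section{Introduction}

Many calculations in the AdS/CFT correspondence are carried out in a gauged supergravity,
and they acquire a meaning in string theory once that supergravity has been embedded in
$D=10$ or $D=11$. For four-dimensional field theories with ${\cal N}=2$ superconformal
symmetry, the basic model is the five-dimensional $N=4$, $SU(2)\times U(1)$ gauged
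supergravity of Romans \cite{romans}. L\"u, Pope and Tran \cite{lpt} obtained its bosonic
sector by an exact non-linear reduction of type IIB supergravity on $S^5$.

A great deal has since been learned about the existence of such reductions. The $S^5$
ansatz was extended to all the $SO(6)$ gauge fields in \cite{clpst}, and then to the
entire maximal theory in \cite{lsw,hs,bhs}. The Romans theory was embedded in $D=11$ in
\cite{gv}, using any of the geometries of \cite{llm}, and so it has infinitely many
origins in M-theory. These results were unified in \cite{malek,cjpw}, where half-maximal
reductions were described by generalised $G$-structures with constant singlet torsion.

This framework makes it possible to ask for {\it all} the embeddings of a given theory.
Reductions around the half-maximal AdS$_5$ vacua of M-theory were analysed in \cite{mvc},
and were shown to contain at most three vector multiplets. The type IIB embeddings of pure
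$N=4$ gauged supergravity in $D=4$ were classified in \cite{rs}, and they form an infinite
family. Algebraic restrictions on the possible theories are surveyed in \cite{jpp}. To our
knowledge, the problem has remained open for type IIB reductions to $D=5$.

One obstacle is that the half-maximal AdS$_5$ vacua of type IIB have themselves been
classified only under extra hypotheses. Nothing other than AdS$_5\times S^5$ was found in
\cite{dg}, for $S^2\times S^1$ or a round $S^3$ warped over a surface, nor in
\cite{ocs,aglmz}, for internal spaces with a round $S^2$ factor. These ans\"atze do not
cover the case in which $SU(2)$ acts on squashed and fibred three-dimensional orbits
\cite{papa}. Vacua with 24 supersymmetries were shown in \cite{bgp} to be locally
AdS$_5\times S^5$, provided that the internal space is smooth and compact.

In this paper we shall solve the type IIB problem, without making any ansatz for the
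internal space. We obtain three results.
\begin{itemize}
\item[(i)] Locally, and up to the symmetries of type IIB supergravity, the $N=4^+$ Romans
theory has exactly one embedding, which is that of \cite{lpt}. The $N=4^-$ theory has
exactly three.
\item[(ii)] Every warped AdS$_5$ solution of type IIB supergravity with at least sixteen
supersymmetries is locally AdS$_5\times S^5$.
\item[(iii)] Exactly six half-maximal gauged supergravities with a fully supersymmetric
AdS$_5$ vacuum can be embedded in type IIB. All are subsectors of the maximal $S^5$
reduction.
\end{itemize}
By an embedding we always mean a reduction defined by a generalised $G$-structure, as in
\cite{malek,cjpw}. We do not address whether consistent reductions of some other kind
could exist. Result (ii) concerns ten-dimensional solutions, and is independent of that
question. The ans\"atze that survive in (i) and (iii) are known ones, or continuations and
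limits of known ones. What is new is the proof that there are no others.

The problem can be solved in closed form because of the two charged 2-form potentials of
the Romans theory. We shall see that their $U(1)$ charge forces the existence of a complex
function $Z$ on the internal space, multiplying a {\it constant} $SL(2,\mathbb R)$
doublet. The doublet freezes the dilaton and axion, and the level sets of $Z$ are the
orbits of $SU(2)$. What remains is a single ordinary differential equation.

Section 2 fixes conventions and states the results that we take from the literature. In
section 3 we solve the consistency conditions. In section 4 we extract the
ten-dimensional fields and establish (i) and (ii), and in section 5 we include matter and
establish (iii). Section 6 contains our conclusions, and an appendix gives the
calculation of the generalised metric.

\section{Type IIB generalised geometry and the Romans theories}

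The bosonic fields of the Romans theory are the metric, a scalar $X>0$, $SU(2)$ potentials
$A^i_{(1)}$, a $U(1)$ potential $B_{(1)}$, and a complex 2-form $A_{(2)}$ that is charged
under the $U(1)$. We normalise them as in \cite{lpt}, with $g=1$, and denote the field
strengths of the vectors by $F^i_{(2)}$ and $G_{(2)}$. When both gauge couplings are
non-zero, only their relative sign is significant. There are then two theories, $N=4^\pm$,
with scalar potentials $-4(X^2\pm 2X^{-1})$. The $N=4^+$ theory has a supersymmetric
AdS$_5$ vacuum at $X=1$.

Let $M$ be the internal five-manifold. All our considerations will be local. A generalised
vector of type IIB is a collection $V=(v,\lambda^\alpha,\rho,\sigma^\alpha)$, made up of a
vector, a doublet of 1-forms, a 3-form and a doublet of 5-forms \cite{lsw,aw}. We often
write it as the sum of its parts. A doublet of 2-forms $\cB^\alpha$ and a 4-form $\cC$ act
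as generators of $E_{6(6)}$,
\begin{equation}
\cB\cdot V=(0,\ \iota_v\cB^\alpha,\ -\ep_{\alpha\beta}\,\cB^\alpha\wedge\lambda^\beta,\
\cB^\alpha\wedge\rho)\,,\qquad
\cC\cdot V=(0,\ 0,\ \iota_v\cC,\ -\cC\wedge\lambda^\alpha)\,,\label{shifts}
\end{equation}
where $\ep_{12}=1$. With $\Lie$ denoting the ordinary Lie derivative, the generalised Lie
derivative is
\begin{align}
L_VV'=\big(\,&[v,v']\,,\quad \Lie_v\lambda'^\alpha-\iota_{v'}d\lambda^\alpha\,,\quad
\Lie_v\rho'-\iota_{v'}d\rho+\ep_{\alpha\beta}\,d\lambda^\alpha\wedge\lambda'^\beta\,,
\nonumber\\
&\Lie_v\sigma'^\alpha-d\lambda^\alpha\wedge\rho'+d\rho\wedge\lambda'^\alpha\,\big)\,.
\label{dorf}
\end{align}
It is preserved by $e^{\cB}$ and $e^{\cC}$ when the forms are closed, and these are the
gauge transformations. If all vectors are redefined by $V\to e^{-\cC}V$ with
$d\cC=\cF\ne0$, the only change in (\ref{dorf}) is
\begin{equation}
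d\rho\ \longrightarrow\ d\rho-\iota_v\cF\,.\label{twist}
\end{equation}

There is also a symmetric product $V\times V'=(f^\alpha,\beta,\gamma^\alpha,\pi)$, with
components
\begin{align}
f^\alpha&=\iota_v\lambda'^\alpha+\iota_{v'}\lambda^\alpha\,,\nonumber\\
\beta&=\iota_v\rho'+\iota_{v'}\rho+\ep_{\alpha\beta}\,\lambda^\alpha\wedge\lambda'^\beta\,,
\nonumber\\
\gamma^\alpha&=\iota_v\sigma'^\alpha+\iota_{v'}\sigma^\alpha-\lambda^\alpha\wedge\rho'
-\lambda'^\alpha\wedge\rho\,,\nonumber\\
\pi(w)&=\iota_w\rho\wedge\rho'-\ep_{\alpha\beta}\big[(\iota_w\lambda^\alpha)\,\sigma'^\beta
+(\iota_w\lambda'^\alpha)\,\sigma^\beta\big]\,,\label{cross}
\end{align}
where $w$ is an arbitrary vector. An object $N$ of this type pairs with a generalised
vector to give a 5-form,
\begin{equation}
\langle V,N\rangle=\pi(v)-\ep_{\alpha\beta}\,\lambda^\alpha\wedge\gamma^\beta
+\rho\wedge\beta-\ep_{\alpha\beta}\,f^\alpha\sigma^\beta\,.\label{pair}
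\end{equation}
The totally symmetric expression $\langle V,V'\times V''\rangle$ is the cubic invariant of
$E_{6(6)}$.

An embedding of the Romans theory consists of six generalised vectors $K$ and $J_a$, with
$a=1,\dots,5$. They satisfy the algebraic conditions
\begin{equation}
J_a\times J_b=\delta_{ab}\,N\,,\qquad K\times K=0\,,\qquad
\kappa\equiv\langle K,N\rangle\ne0\,,\label{alg}
\end{equation}
which imply that their stabiliser is $USp(4)$. Let $i,j,k$ run over $1,2,3$, and define
$W\equiv J_4+\im J_5$. The differential conditions are
\begin{equation}
L_{J_i}J_j=\ep_{ijk}\,J_k\,,\qquad L_KW=\im\,W\,,\label{diff}
\end{equation}
with all other generalised Lie derivatives among the six vectors equal to zero. These are
equations (2.6) and (2.10) of \cite{mvc}, with the coupling constants scaled into $K$ and
$J_a$. We have fixed neither an orientation of the $J_a$ nor the sign of $\kappa$, and so
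both relative signs of the couplings are included. We shall use two results of
\cite{malek,cjpw}, which are reviewed in section 2 of \cite{mvc}.
\begin{itemize}
\item[(A)] Every solution of (\ref{alg}) and (\ref{diff}) defines a consistent reduction
of type IIB supergravity to one of the $N=4^\pm$ theories.
\item[(B)] Every warped AdS$_5$ solution with at least sixteen supersymmetries, built in
the usual way from the Killing spinors of AdS$_5$, carries a solution of (\ref{alg}) and
(\ref{diff}). It is the uplift of the vacuum of the resulting $N=4^+$ theory.
\end{itemize}

The reduction ansatz in (A) is as follows. Write the Einstein-frame metric as
$\Omega^2ds_5^2+ds^2(M)$. The fields that are scalars in five dimensions make up the
generalised metric
\begin{equation}
\cM(V,V)=\Omega^{-2}\,\big|e^{-\cC}e^{-\cB}\,V\big|^2\,,\qquad
|V|^2=|v|^2+|\lambda|^2+|\rho|^2+|\sigma|^2\,.\label{genmet}
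\end{equation}
Here $\cB^\alpha$ and $\cC$ are the internal potentials, and the norms are taken with
$ds^2(M)$ and the unimodular dilaton-axion matrix. In terms of $\hat K=X^{-2}K$ and
$\hat J_a=\sqrt2\,X J_a$, the generalised metric of \cite{cjpw,mvc} satisfies
\begin{equation}
2\kappa\,\cM(\hat K,V)=\langle V,\hat J_1\times\hat J_1\rangle\,,\qquad
2\kappa\,\cM(\hat J_a,V)=\langle V,\hat K\times\hat J_a\rangle\label{compat}
\end{equation}
for all $V$. The constants in $\hat K$ and $\hat J_a$ just fix the normalisations of $X$
and $ds_5^2$.

Equations (\ref{compat}) determine $\cM$ uniquely. Indeed, two generalised metrics are
related by $\cM'=\cM(e^S\cdot\,,\cdot)$, where $S$ is an $\cM$-symmetric generator of
$E_{6(6)}\times\mathbb R^+$. If both satisfy (\ref{compat}), then $S$ annihilates the six
vectors, and so it lies in the compact algebra $usp(4)$. Since its eigenvalues are real,
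it vanishes.

The gauge fields enter through $\sqrt2A^i_{(1)}J_i+B_{(1)}K$. The vector parts of $J_i$
and $K$ give the Kaluza-Klein shifts of the internal 1-forms. Their 3-form parts, dressed
with the potentials as in (\ref{genmet}), multiply the field strengths in the 5-form.
Finally, $A_{(2)}$ enters the ten-dimensional 2-forms multiplied by the component
$f^\alpha$ of $K\times W$, or its conjugate.

We regard two embeddings as the same if they are related by a symmetry of the type IIB
equations. Besides diffeomorphisms and gauge transformations, the symmetries that we need
are
\begin{equation}
(v,\lambda,\rho,\sigma)\ \longrightarrow\
\big(v,\ \Lambda\lambda,\ (\det\Lambda)\,\rho,\ (\det\Lambda)\,\Lambda\sigma\big)\,,
\qquad \Lambda\in GL(2,\mathbb R)\,,\label{gl2}
\end{equation}
with $\Lambda$ constant. They comprise $SL(2,\mathbb R)$, the reversal of the R-R fields,
and the overall scaling symmetry.

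\section{Solution of the consistency conditions}

We label the parts of $J_i$, $K$ and $W$ by subscripts $i$, $0$ and $W$ respectively, and
write $\iota_i$ and $\iota_0$ for contraction with $v_i$ and $v_0$.

Let us start with the charged vector $W$. Adding the equations $L_KW=\im W$ and $L_WK=0$,
we find that $v_W=0$ and that $\im\lambda_W^\alpha=d(\iota_0\lambda^\alpha_W)$. Thus the
complex functions $z^\alpha\equiv-\im\,\iota_0\lambda_W^\alpha$ satisfy
\begin{equation}
\lambda_W^\alpha=dz^\alpha\,,\qquad v_0(z^\alpha)=\im\,z^\alpha\,.\label{zdef}
\end{equation}
It follows that $N=\frac12W\times\overline W$ has $f^\alpha=0$, and that its 2-form
component is
\begin{equation}
\omega\equiv\tfrac12\,\ep_{\alpha\beta}\,dz^\alpha\wedge d\bar z^\beta\,.
\end{equation}

We claim that $\omega$ cannot vanish on an open set. Suppose that it does, and let
$(v,\lambda^\alpha,\rho,\sigma^\alpha)$ be any one of the $J_i$. The first two components
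of $J_i\times J_i=N$ (no sum) give $\iota_v\lambda^\alpha=0$ and
$\iota_v\rho=-\lambda^1\wedge\lambda^2$. The 4-forms in $N$ therefore obey
\begin{equation}
\iota_v\gamma^\alpha=2\lambda^\alpha\wedge\iota_v\rho=0\,.
\end{equation}
A non-zero 4-form in five dimensions has a one-dimensional kernel, so the three $v_i$ are
parallel wherever some $\gamma^\alpha\neq0$. At a point where both $\gamma^\alpha$ vanish
we have $\iota_v\sigma^\alpha=\lambda^\alpha\wedge\rho$, and then (\ref{cross}) gives
\begin{equation}
\iota_v\,\pi(w)=-\iota_w(\lambda^1\wedge\lambda^2\wedge\rho)\,,\qquad
\lambda^1\wedge\lambda^2\wedge\rho=\lambda^1\wedge\iota_v\sigma^2
=(\iota_v\lambda^1)\,\sigma^2=0\,.
\end{equation}
Since $N\ne0$, some $\pi(w)$ is a non-zero 5-form, and hence $v=0$. Thus the $v_i$ span at
most a line at each point of the open set.

This is incompatible with $[v_i,v_j]=\ep_{ijk}v_k$ unless they all vanish. For if, say,
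$v_1\ne0$, we can write $v_2=x_2v_1$ and $v_3=x_3v_1$. Two of the commutators give
$v_1(x_2)=x_3$ and $v_1(x_3)=-x_2$, and the third then reads $x_2^2+x_3^2=-1$. On the
other hand, if all the $v_i$ vanish, then the successive components of
$L_{J_i}J_j=\ep_{ijk}J_k$ give $\lambda^\alpha_k=0$, $\rho_k=0$ and $\sigma^\alpha_k=0$.
This contradicts $N\ne0$, and the claim is proved.

From now on we work near a point of the dense open set on which $\omega\ne0$ and
$(z^1,z^2)\ne0$. The 2-form component of $W\times W=0$ is $dz^1\wedge dz^2=0$. Contracting
with $v_0$ and using (\ref{zdef}), we obtain $z^1dz^2-z^2dz^1=0$. Hence
$z^\alpha=u^\alpha Z$, where $u^\alpha$ is a constant doublet. Its real and imaginary
parts are independent, since $\omega\ne0$, and so by using (\ref{gl2}) we may take
\begin{equation}
u^\alpha=\tfrac12(1,-\im)\,,\qquad \ep_{\alpha\beta}\,u^\alpha\bar u^\beta=\tfrac{\im}2\,.
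\end{equation}
Writing $Z=s\,e^{\im\tau}$ and $y=s^2$, we have
\begin{equation}
\omega=\tfrac{\im}4\,dZ\wedge d\bar Z=\tfrac14\,dy\wedge d\tau\,,\qquad
v_0(\tau)=1\,,\qquad v_0(y)=0\,.
\end{equation}

Next we determine the orbits of $SU(2)$. The first component of $J_i\times W=0$ says that
$v_i(Z)=0$. Suppose that at some point a real combination $J=n^iJ_i$, with $n^in^i=1$, has
no vector part. Write its 1-forms as ${\rm Re}(u^\alpha\theta)$, with $\theta$ complex.
The 2-form component of $J\times W=0$ gives $\bar\theta\wedge dZ=0$, so that
$\theta=b\,d\bar Z$ for some number $b$. The 2-form component of $J\times J$ is then
$\frac{\im}4\theta\wedge\bar\theta=-|b|^2\omega$, whereas it should equal $+\omega$. The
three $v_i$ are therefore linearly independent, and {\it the orbits of $SU(2)$ are the
three-dimensional level sets of $Z$.}

By choosing a surface transverse to the orbits, we can identify $M$ locally with
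$SU(2)\times\mathbb C$. The $v_i$ become the left-invariant vector fields, and their dual
1-forms obey $de^i=-\frac12\ep_{ijk}\,e^j\wedge e^k$. We write
$e^{123}=e^1\wedge e^2\wedge e^3$. Note that $e^i\wedge\omega$ and $e^{123}\wedge\omega$
do not depend on the choice of surface.

Two elementary facts will be used repeatedly. First, a form of degree three or more is
determined by its contractions with the $v_i$, since there are only two other directions.
Secondly, if forms $\theta_i$ satisfy $\iota_i\theta_j+\iota_j\theta_i=0$, then
$\theta_i=\iota_i\Theta$ for some $\Theta$. Explicitly,
$\Theta=\sum_r(r+1)^{-1}e^j\wedge\theta_j^{(r)}$, where $\theta_j^{(r)}$ is the part of
$\theta_j$ of degree $r$ in the $e^i$.

The first component of $J_i\times J_j=\delta_{ij}N$ now shows that
$\lambda_i^\alpha=\iota_i\cB^\alpha$ for some 2-forms $\cB^\alpha$. The 1-form part of
$L_{J_i}J_j=\ep_{ijk}J_k$ becomes $\iota_j\iota_i\,d\cB^\alpha=0$, and so
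$d\cB^\alpha=m^\alpha_i\,e^i\wedge\omega$. Since this is closed, $m^\alpha_ie^i$ is closed
along each orbit. Hence $d\cB^\alpha=d(m^\alpha\omega)$ locally, for some functions
$m^\alpha$. The forms $\cB^\alpha-m^\alpha\omega$ are closed and have the same
contractions with the $v_i$. We can therefore set $\lambda^\alpha_i=0$ by a gauge
transformation.

The second component of $J_i\times J_j=\delta_{ij}N$ is then
$\iota_i\rho_j+\iota_j\rho_i=\delta_{ij}\,\omega$. Its general solution is
$\rho_i=\frac12e^i\wedge\omega+\iota_i\cC_0$. We remove the last term by acting on all the
vectors with $e^{-\cC_0}$, and henceforth use the derivative twisted by $\cF=d\cC_0$, as
in (\ref{twist}). Since $\Lie_{v_i}\rho_j=\ep_{ijk}\rho_k$, the 3-form part of
$L_{J_i}J_j=\ep_{ijk}J_k$ reduces to $d\rho_i=\iota_i\cF$. This gives
\begin{equation}
\cF=-\tfrac12\,e^{123}\wedge\omega\,,\qquad L_{J_i}=\Lie_{v_i}\,.\label{flux}
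\end{equation}
The third component gives $\iota_i\sigma^\alpha_j+\iota_j\sigma^\alpha_i=0$ for $i\ne j$,
and so $\sigma_i^\alpha=0$, by the independence of the $v_i$. The second and third
components of $J_i\times W=0$ now read $\iota_i\rho_W=0$ and $\iota_i\sigma_W^\alpha=0$.
Thus $W$ consists of its 1-forms alone.

It remains to find $K$. The condition $L_{J_i}K=0$ says that all its parts are invariant
under the $v_i$. The 1-form part of $L_KJ_i=0$ is $\iota_i\,d\lambda_0^\alpha=0$, and so
the functions $\iota_i\lambda_0^\alpha$ are constant. They also form a triplet under the
$v_i$, and hence they vanish. Thus the $\lambda_0^\alpha$ are 1-forms on the $Z$ plane.
They are proportional to $dy$, because $K\times K=0$ requires
$\iota_0\lambda_0^\alpha=0$. Since $\iota_0\omega=-\frac14dy$, we can remove them by a
gauge transformation in which $\cB^\alpha$ is $\omega$ times a function of $y$ and $\tau$.
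By (\ref{shifts}), this leaves $J_i$ and $W$ unchanged.

The condition $K\times K=0$ now gives $\iota_0\sigma^\alpha_0=0$, so that
$\sigma_0^\alpha=0$, and it also gives the first of the equations
\begin{equation}
\iota_0\rho_0=0\,,\qquad \rho_0\wedge\omega\ne0\,,\qquad d\rho_0=\iota_0\cF\,.\label{rho0}
\end{equation}
The second is $\kappa\ne0$. The third is the 3-form part of $L_KJ_i=0$, in which
$\Lie_{v_0}\rho_i=0$ because $v_0$ commutes with the $v_i$ and preserves $\omega$.

By the first equation $\rho_0$ is, at each point, a 3-form on a four-dimensional space. It
is therefore decomposable, with a two-dimensional kernel $\cD$ that contains $v_0$. By the
second, $\cD$ is transverse to the orbits. Hence $\rho_0=p\,\tilde e^{123}$ with $p\ne0$,
where the $\tilde e^i$ are the 1-forms dual to the $v_i$ that annihilate $\cD$. The third
equation becomes
\begin{equation}
d\rho_0=\tfrac18\,dy\wedge\tilde e^{123}=\frac{dy}{8p}\wedge\rho_0\,.\label{frob}
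\end{equation}
By Frobenius' theorem $\cD$ is integrable, and we may take one of its leaves as our
transverse surface. Since $\cD$ is invariant under the $v_i$, we then have
$\tilde e^i=e^i$ and $v_0=\partial_\tau$. The function $p$ is constant on the orbits, and
(\ref{frob}) reduces to $dp=\frac18dy$.

We have thus shown that, near each point of a dense open subset of $M$, every solution of
(\ref{alg}) and (\ref{diff}) is equivalent to
\begin{equation}
J_i=v_i+\tfrac12\,e^i\wedge\omega\,,\qquad W=u^\alpha dZ\,,\qquad
K=\partial_\tau+\tfrac18\,(y-y_0)\,e^{123}\,,\label{normal}
\end{equation}
where the flux is given by (\ref{flux}) and $y_0$ is a constant. Conversely, for these
vectors $L_{J_i}=\Lie_{v_i}$, $L_K=\Lie_{\partial_\tau}$ and $L_W=0$, so that (\ref{diff})
holds. They satisfy (\ref{alg}), with $N=(0,\omega,0,0)$, wherever $y\ne y_0$.

\section{Reduction ans\"atze and AdS$_5$ vacua}

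The scaling symmetry in (\ref{gl2}) multiplies $y$ and $y_0$ by a common positive factor,
so we may take $y_0=1$, $0$ or $-1$. Let $\eta$ be the sign of $y_0-y$, and define
\begin{equation}
c^2=\eta\,(y_0-s^2)\,,\qquad d\xi=\frac{ds}c\,,\qquad \Delta=X^{-2}s^2+Xc^2\,,\qquad
U=X^2c^2+X^{-1}(s^2+y_0)\,,\label{defs}
\end{equation}
with $c>0$. Since $y>0$, there are just four cases:
\begin{equation}
\begin{array}{c|cccc}
(\eta,y_0)&(+1,1)&(-1,1)&(-1,-1)&(-1,0)\\ \hline
\rule{0pt}{13pt}\hbox{quadric}&s^2+c^2=1&s^2-c^2=1&c^2-s^2=1&c=s
\end{array}\label{cases}
\end{equation}
If $c$ and $s$ are viewed as radial coordinates in $\mathbb R^4\times\mathbb R^2$, these
are a sphere, two hyperboloids and a cone.

In the appendix we verify that (\ref{compat}) is solved, in all four cases, by a vanishing
dilaton, axion and $\cB^\alpha$, together with the metric
\begin{equation}
d\hat s_{10}^2=\Delta^{1/2}\,ds_5^2+X\Delta^{1/2}\,d\xi^2
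+\Delta^{-1/2}\Big(X^2s^2\,D\tau^2+\tfrac14X^{-1}c^2\sum_i(h^i)^2\Big)\label{metric}
\end{equation}
and the 4-form potential $\cC_0+\cC_1$, where
\begin{equation}
\cC_1=q\,e^{123}\wedge d\tau\,,\qquad q=\frac{\eta\,s^2c^2}{8X^2\Delta}\,.\label{cone}
\end{equation}
In (\ref{metric}) we have included the Kaluza-Klein shifts,
$h^i=e^i-\sqrt2A^i_{(1)}$ and $D\tau=d\tau-B_{(1)}$.

The self-dual 5-form is $\cH+\hat*\cH$, where $\cH$ collects the terms with at least three
internal legs. These come from $\cF+d\cC_1$, and from $\sqrt2F^i_{(2)}$ and $G_{(2)}$
multiplying the 3-form parts of $e^{-\cC_1}J_i$ and $e^{-\cC_1}K$. We find
\begin{align}
\cH={}&-\frac{s\,c^3\,U}{4\Delta^2}\,h^{123}\wedge d\xi\wedge D\tau
-\frac{3\eta\,s^2c^4}{8X^2\Delta^2}\,dX\wedge h^{123}\wedge D\tau
-\frac{\eta\,Xc^4}{8\Delta}\,G_{(2)}\wedge h^{123}\nonumber\\
&+\frac{s\,c}{2\sqrt2}\,F^i_{(2)}\wedge h^i\wedge d\xi\wedge D\tau
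-\frac{\eta\,s^2c^2}{8\sqrt2\,X^2\Delta}\,\ep_{ijk}\,F^i_{(2)}\wedge h^j\wedge h^k\wedge
D\tau\,.\label{five}
\end{align}
Lastly, $K\times W$ has $f^\alpha=\im\,u^\alpha Z$. The complex 2-form potential of type
IIB is therefore a constant multiple of $s\,e^{-\im\tau}A_{(2)}$, the constant being a
matter of the normalisation of $A_{(2)}$. For $\eta=+1$, with $s=\sin\xi$ and $c=\cos\xi$,
these fields agree term by term with the ansatz of \cite{lpt}.

To see which theory belongs to which case, take $X$ constant and set the gauge fields and
$A_{(2)}$ to zero. Then $\cH=-2U\Delta^{-5/4}\,\vol$, where $\vol$ is the internal volume
form, and so $\hat*\cH$ is $\pm2U$ times the volume form of $ds_5^2$. The 3-forms vanish,
and hence the 5-form equation requires $U$ to be constant. From (\ref{defs}),
\begin{equation}
\frac{dU}{dy}=X^{-1}-\eta\,X^2\,,\label{dU}
\end{equation}
which vanishes only if $\eta=+1$ and $X=1$.

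The three cases with $\eta=-1$ thus cannot accommodate the vacuum of the $N=4^+$ theory,
and by (A) they are embeddings of the $N=4^-$ theory. By (B), AdS$_5\times S^5$ does supply
an embedding of the $N=4^+$ theory, and this must be the remaining case. The three cases
with $\eta=-1$ are mutually inequivalent. Indeed, at $X=1$ the invariant
$\Omega^{-2}|v_0|^2=s^2/(s^2+c^2)$ is respectively greater than, less than, and equal to
$\frac12$. This establishes our first result:

\medskip\noindent
{\it Locally, on a dense open set, every type IIB embedding of the $N=4^+$ Romans theory is
equivalent to the $S^5$ reduction of \cite{lpt}. The $N=4^-$ theory has exactly three
inequivalent local embeddings, given by (\ref{metric}) and (\ref{five}) on the two
hyperboloids and the cone.}
\medskip

The hyperboloids are the internal spaces of the maximal $SO(4,2)$ gauging \cite{hs,bhs},
and the cone is their common scaling limit. As a check on the signs, note that the
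substitution $X\to-X$, $c^2\to-c^2$ at fixed $s$ turns the $\eta=+1$ formulae into the
$\eta=-1$ formulae. It also turns the $N=4^+$ potential into the $N=4^-$ potential.

Now consider any warped AdS$_5$ solution with at least sixteen supersymmetries, on a
connected manifold $M$. By (B) and section 3, on a dense open set it is locally given by
(\ref{metric}) and (\ref{five}), with $X$ constant and no gauge fields. By (\ref{dU}) we
have $\eta=X=1$, and so $\Delta=1$. On this set the warp factor, dilaton and axion have
vanishing gradient, the 3-forms vanish, and $M$ has the curvature tensor and 5-form flux
of a round sphere whose radius is that of AdS$_5$. These are equations between continuous
tensors, and so they hold on all of $M$. This gives our second result:

\medskip\noindent
{\it Every warped AdS$_5$ solution of type IIB supergravity with at least sixteen
supersymmetries is locally AdS$_5\times S^5$, with constant dilaton and axion and vanishing
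3-forms.}
\medskip

We have not assumed that $M$ is compact or complete. The statement therefore also applies
to the smooth, source-free region of a solution with branes or other singularities.

\section{Reductions with matter multiplets}

Suppose that a half-maximal theory with $n$ vector or tensor multiplets is embedded in type
IIB, and that it has a fully supersymmetric AdS$_5$ vacuum. According to
\cite{malek,cjpw,mvc}, the embedding consists of the six vectors $K$ and $J_a$ of that
vacuum, together with an $n$-dimensional real space $\cV$ of further generalised vectors.
These satisfy
\begin{equation}
V\times J_a=0\,,\qquad V\times V'=-(V,V')\,N\,,\label{matter}
\end{equation}
where $(\ ,\ )$ is a constant positive-definite inner product on $\cV$. The $6+n$ vectors
must close under $L$ with constant coefficients, which form the embedding tensor. We shall
find all such $\cV$, for any of the four cases (\ref{cases}).

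Let $V\in\cV$ have vector part $w$. The first two components of $V\times W=0$ show that
$w=w^iv_i$, and that the 1-forms of $V$ are ${\rm Re}(b\,u^\alpha d\bar Z)$ for some
complex function $b$. The second and third components of $V\times J_i=0$ then fix the
remaining parts, and we obtain
\begin{equation}
V=w^i\big(v_i-\tfrac12\,e^i\wedge\omega\big)+{\rm Re}\,(b\,Y)\,,\qquad
Y\equiv u^\alpha d\bar Z\,.\label{vform}
\end{equation}
So far $w^i$ and $b$ may depend on all five coordinates. The second condition in
(\ref{matter}) gives
\begin{equation}
w^iw^i+|b|^2=(V,V)=\hbox{constant}\,.\label{norm}
\end{equation}

Closure has two immediate consequences, which follow because $L$ preserves the product
$\times$. First, $\cV$ is singled out within the span of the $6+n$ vectors by the
condition $V\times J_a=0$. It is therefore mapped to itself by $L_{J_i}=\Lie_{v_i}$ and by
$L_K=\Lie_{\partial_\tau}$. These act antisymmetrically on $\cV$, since they annihilate
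$N$.

Secondly, write $L_VK=\vartheta K+J$, where $\vartheta$ is a constant and $J$ lies in the
span of the $J_a$ and $\cV$. Differentiating $K\times K=0$ gives $K\times J=0$. Pairing
this with the $J_a$ and with $\cV$, we find that $J=0$. The vector part of the equation is
now $[w,\partial_\tau]=\vartheta\,\partial_\tau$. The left-hand side is tangent to the
orbits, so $\vartheta=0$, and thus
\begin{equation}
L_VK=0\,,\qquad \partial_\tau w^i=0\,.\label{lvk}
\end{equation}

The 1-form part of $L_VK=0$ is
\begin{equation}
\iota_0(db\wedge d\bar Z)=(\partial_\tau b)\,d\bar Z+\im\,\bar Z\,db=0\,,
\end{equation}
which shows that $b$ is an antiholomorphic function of $Z$ alone. The 3-form part is
$\Lie_w\rho_0=\iota_0(d\rho_V-\iota_w\cF)$. Let div and curl refer to the metric
$\sum_i(e^i)^2$, which is that of a 3-sphere of radius 2, with orientation $e^{123}$, and
write $*w=\iota_we^{123}$. Then
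\begin{align}
\Lie_w\rho_0&=\tfrac18(y-y_0)\big[({\rm div}\,w)\,e^{123}+dy\wedge*\partial_yw\big]\,,
\nonumber\\
d\rho_V-\iota_w\cF&=-\tfrac12*\!(\curl w-w)\wedge\omega\,,
\end{align}
and so we arrive at
\begin{equation}
{\rm div}\,w=0\,,\qquad (y-y_0)\,\partial_yw=\curl w-w\,.\label{flow}
\end{equation}

Although we are working locally, these equations can be solved by harmonic analysis on
$S^3$. Let $\bar v_i$ be the right-invariant vector fields, which commute with the $v_i$.
Since $\cV$ is finite-dimensional, the components of $w$ in the frame $\bar v_i$ lie in a
finite-dimensional representation of the $v_i$. They are thus finite sums of $SU(2)$
matrix elements, with coefficients depending on $y$. They extend to the whole of $S^3$,
and by analyticity so do (\ref{norm}) and (\ref{flow}).

On divergence-free vector fields on the 3-sphere of radius 2, curl has eigenvalues $m/2$,
where $m$ is an integer with $|m|\ge2$. The eigenspace with $m=2$ is spanned by the
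$\bar v_i$. The solution of (\ref{flow}) is therefore a finite sum
\begin{equation}
w=\sum_{|m|\ge2}|y-y_0|^{(m-2)/2}\,w_m\,,\qquad \curl w_m=\tfrac12m\,w_m\,,\label{modes}
\end{equation}
where the $w_m$ are independent of $y$, and are orthogonal when integrated over $S^3$.

We now split $\cV$ into the image and the kernel of the antisymmetric map
$\Lie_{\partial_\tau}$. By (\ref{lvk}), a vector in the image has $w=0$. Its function $b$
is then antiholomorphic with constant modulus, and so it is constant. Since
$\Lie_{\partial_\tau}Y=-\im Y$, the image is either zero or the two-dimensional span of
${\rm Re}\,Y$ and ${\rm Im}\,Y$.

For a vector in the kernel we have $\partial_\tau b=\im b$, and so $b=b_0/\bar Z$ with
$b_0$ constant. Averaging (\ref{norm}) over $S^3$ gives
\begin{equation}
\sum_{|m|\ge2}|y-y_0|^{m-2}\,\|w_m\|^2+\frac{|b_0|^2}{y}=\hbox{constant}\,.
\end{equation}
The exponents $m-2$ are distinct integers, and none of them equals $-1$. The functions of
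$y$ on the left are thus linearly independent on any interval, even when $y_0=0$. It
follows that $b_0=0$, and that only $w_2$ can be non-zero. The kernel therefore consists
of constant combinations of
\begin{equation}
\bar J_i=\bar v_i-\tfrac12\,\bar e^i\wedge\omega\,,
\end{equation}
where the $\bar e^i$ are the right-invariant 1-forms.

Since $\curl\bar v_i=\bar v_i$, we have $L_{\bar J_i}=\Lie_{\bar v_i}$. These operators
annihilate $K$, $J_a$ and $Y$, and they act on the $\bar J_i$ as a second $su(2)$. We also
have $L_Y=0$. Closure is therefore equivalent to the requirement that the kernel be a
subalgebra of this $su(2)$, and all the conditions are then satisfied. Up to conjugation
the subalgebra is $0$, $u(1)$ or $su(2)$. The vector $Y$, if it is present, is charged
under $K$ and gives a pair of tensor multiplets. This proves our third result:

\medskip\noindent
{\it The half-maximal gauged supergravities that have a fully supersymmetric AdS$_5$
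vacuum and a type IIB embedding are precisely the following six. In each case the embedding
is locally unique.}
\begin{center}
\begin{tabular}{c|l|c|l}
$n$&gauge group&tensor multiplets&generators of $\cV$\\ \hline
\rule{0pt}{12pt}0&$SU(2)\times U(1)$&0&none\\
1&$SU(2)\times U(1)\times U(1)$&0&$\bar J_3$\\
3&$SU(2)\times U(1)\times SU(2)$&0&$\bar J_i$\\
2&$SU(2)\times U(1)$&2&$Y$\\
3&$SU(2)\times U(1)\times U(1)$&2&$\bar J_3,\ Y$\\
5&$SU(2)\times U(1)\times SU(2)$&2&$\bar J_i,\ Y$
\end{tabular}
\end{center}
The tensor multiplets are neutral under the extra gauge factor, and their $U(1)$ charge has
the same magnitude as that of $A_{(2)}$. The same six spaces $\cV$ give all the
half-maximal extensions of the three $N=4^-$ embeddings.

To identify these theories, consider the maximal $S^5$ reduction \cite{lsw,hs,bhs}, and
keep the fields that are even under the centre of the second $SU(2)$. This acts as $-1$ on
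$\mathbb R^4\subset\mathbb R^6$. (Such subsectors were studied in \cite{cgwz}.) Of the
$15+12$ generalised vectors, $7+4$ are even, and they define a half-maximal embedding with
$n=5$ that contains the vacuum. It must be the last entry in the table. Thus all six
theories are subsectors of the maximal reduction.

\section{Conclusion}

We have obtained the general local solution (\ref{normal}) of the conditions for embedding
the Romans theories in type IIB supergravity. It contains a single integration constant.
The $S^5$ ansatz of \cite{lpt} is the only embedding of the $N=4^+$ theory, in contrast to
the infinite family in $D=11$.

Its half-maximal extensions are also very limited. Five-dimensional supergravity allows
many gaugings with a fully supersymmetric AdS$_5$ vacuum \cite{ltz}, and all but six are
excluded. In particular there is no type IIB embedding of the $ISO(3)\times U(1)$ theory
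that arises from wrapped M5-branes \cite{cgr,cjpw}. Nor can any higher Kaluza-Klein
multiplet on $S^5$ be retained in a half-maximal embedding containing the vacuum, even if
singular mode functions are allowed.

For the AdS/CFT correspondence, our results mean that a dual of an ${\cal N}=2$ or
${\cal N}=3$ superconformal theory within two-derivative type IIB supergravity can differ
from AdS$_5\times S^5$ only through its global structure and its singular loci. The known
orbifolds, 7-brane backgrounds with constant coupling, and S-folds \cite{ks,afm,ger} are of
this kind. We have not classified the admissible singularities, which requires input from
string theory. Nor have we treated the Romans theories in which one of the gauge couplings
vanishes, since the argument of section 3 uses both couplings.

\section{Appendix}

Here we verify that (\ref{metric}) and (\ref{cone}) solve (\ref{compat}), and we compute
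the internal flux. We have $\Omega=\Delta^{1/4}$, and an orthonormal frame for the internal
metric is
\begin{equation}
E^i=\tfrac12\Delta^{-1/4}X^{-1/2}c\;e^i\,,\qquad E^4=\Delta^{1/4}X^{1/2}\,d\xi\,,\qquad
E^5=\Delta^{-1/4}Xs\,d\tau\,.
\end{equation}
We denote the dual vectors by lower indices, set $\vol=E^{12345}$, and take $(i,j,k)$ to be
a cyclic permutation of $(1,2,3)$. Define
\begin{equation}
\mu=\Delta^{-1/2}X^{1/2}c\,,\qquad \nu=\eta\,\Delta^{-1/2}X^{-1}s\,,\qquad
\mu^2+\nu^2=1\,.
\end{equation}

The potential $\cC_0$ has already been removed from the vectors (\ref{normal}). Using
(\ref{shifts}) to remove $\cC_1$ as well, we get
\begin{align}
e^{-\cC_1}J_i&=v_i+\tfrac12\,e^i\wedge\omega-q\,e^j\wedge e^k\wedge d\tau\,,\nonumber\\
e^{-\cC_1}K&=\partial_\tau+\big(q-\tfrac18\eta\,c^2\big)\,e^{123}
=\partial_\tau-\frac{\eta\,Xc^4}{8\Delta}\,e^{123}\,,\nonumber\\
e^{-\cC_1}W&=u^\alpha\,(dZ+\cC_1\wedge dZ)\,.
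\end{align}
Since $\omega=\frac12sc\,d\xi\wedge d\tau$ and $dZ=e^{\im\tau}(c\,d\xi+\im s\,d\tau)$, these
become
\begin{equation}
e^{-\cC_1}\hat K=-\eta\,\Omega\,\tilde K\,,\qquad
e^{-\cC_1}\hat J_i=\tfrac1{\sqrt2}\,\Omega\,\tilde J_i\,,\qquad
e^{-\cC_1}\hat W=\sqrt2\,\Omega\,e^{\im\tau}\,\tilde W\,,\label{dressed}
\end{equation}
where $\hat W=\hat J_4+\im\hat J_5$ and
\begin{equation}
\tilde K=\mu E^{123}-\nu E_5\,,\qquad
\tilde J_i=\mu E_i+E^{i45}-\nu E^{jk5}\,,\qquad
\tilde W=u^\alpha(\mu E^4+\im E^5-\nu\,\vol)\,.
\end{equation}
From (\ref{cross}), the non-vanishing components of the relevant products are
\begin{align}
\tilde J_1\times\tilde J_1:&\qquad \beta=2\mu E^{45}\,,\qquad
\pi(w)=-2\nu\,E^5(w)\,\vol\,,\nonumber\\
\tilde K\times\tilde J_i:&\qquad \beta=E^{jk}-\nu E^{i4}\,,\qquad
\pi(w)=\mu\,E^i(w)\,\vol\,,\nonumber\\
\tilde K\times\tilde W:&\qquad f^\alpha=-\im\,\nu\,u^\alpha\,,\qquad
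\gamma^\alpha=u^\alpha(E^{1234}+\im\,\mu E^{1235})\,.
\end{align}
Let $V\cdot V'$ be the bilinear form associated with $|V|^2$, for vanishing dilaton and
axion. Substituting into (\ref{pair}), and using $\ep_{\alpha\beta}u^\beta=-\im u^\alpha$,
we find that for every $V$
\begin{equation}
\langle V,\tilde J_1\times\tilde J_1\rangle=2\,(\tilde K\cdot V)\,\vol\,,\quad\
\langle V,\tilde K\times\tilde J_i\rangle=(\tilde J_i\cdot V)\,\vol\,,\quad\
\langle V,\tilde K\times\tilde W\rangle=(\tilde W\cdot V)\,\vol\,.\label{duals}
\end{equation}
In particular
$2\kappa=\langle\hat K,\hat J_1\times\hat J_1\rangle=-\eta\,\Omega^3\,\vol$. The cubic
invariant is unchanged by $e^{-\cC_1}$, and so (\ref{dressed}) and (\ref{duals}) are
exactly the conditions (\ref{compat}). By the uniqueness shown in section 2, we have found
the generalised metric.

For the flux, write $8q=\eta\,y\,c^2/(y+X^3c^2)$, with $dc^2/dy=-\eta$. Differentiating
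gives
\begin{equation}
1+8\,\frac{\partial q}{\partial y}=\frac{c^2\,U}{\Delta^2}\,,\qquad
\frac{\partial q}{\partial X}=-\frac{3\eta\,s^2c^4}{8X^2\Delta^2}\,.
\end{equation}
Together with $\cF=-\frac18e^{123}\wedge dy\wedge d\tau$ and $dy=2sc\,d\xi$, these give the
first two terms of (\ref{five}). Finally,
$\vol=\frac18\Delta^{-3/4}s\,c^3\,e^{123}\wedge d\xi\wedge d\tau$, and so the first term is
$-2U\Delta^{-5/4}\,\vol$, as was used in section 4.

\end{document}
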